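\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Rr}{\mathcal R}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\cC}{\boldsymbol{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\card}{\operatorname{card}}

\title{Roots of unity and the irregularity of abelian coverings of the
projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

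\begin{document}
\maketitle

\begin{abstract}
\noindent
The superabundances in the formula for the irregularity of an abelian
covering of the plane are evaluated in terms of pencils, for every
character whose order lies outside an explicit set. This set depends
only on a field of definition of the branching curve and of its
singularities. It is optimal for every field and empty for $\QQ$.
\end{abstract}

\section{Introduction}

The starting point of this paper is D.~Naie's formula
\cite[\S 3.3]{Na} for the irregularity of an abelian covering of the
plane. Let $S$ be a desingularization of such a covering, branched
along a curve $C$ with partition $\cC=(C_1,\ldots,C_t)$. The
characters of the covering form a finite group $\Gamma$ of vectors
$\xx\in[0,1)^t$ of integral height $h(\xx)=\sum_ix^i\deg C_i$, and
\begin{equation}\label{eq:naie}
 q(S)=\sum_{\xx\in\Gamma}\delta(\xx),\qquad
 \delta(\xx)=h^1\big(\PP^2,\Oo_{\PP^2}(-3+h(\xx))\otimes\Jj(\xx\cdot\cC)\big).
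\end{equation}
Naie shows that only the characters lying on certain distinguished
faces contribute. The superabundances $\delta(\xx)$ then have to be
computed one by one. Our goal is to evaluate them.

Suppose that $\xx\cdot\cC$ is congruent, modulo integral divisors, to
$\sum_b\xi_bF_b$, where the $F_b$ are members of a pencil $f$,
$0<\xi_b<1$ and $\sum_b\xi_b\in\ZZ$. The pencil forces $\delta(\xx)$ to
be at least
\[
 \delta_f(\xx)=\sum_b\xi_b-1.
\]
We ask when the pencils account exactly for the superabundance. The
answer is arithmetic. Say that $\cC$ is {\it split} over a field
$k\subset\CC$ if the curves $C_i$ and the relevant exceptional divisors
of the resolution of $C$ are defined over $k$. For a line arrangement
it is enough that the lines be defined over $k$. Put
$\zeta_N=e^{2\pi i/N}$ and
\begin{equation}\label{eq:N}
 \Nn(k)=\{N\geq3\mid \zeta_N\in k\ \text{ or }\
 \cos(2\pi/N)\in k\smallsetminus\QQ\}.
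\end{equation}
For a character $\xx$ of order $N$, Theorem~\ref{th:q} and
Corollary~\ref{c:optimal} give the following.
\begin{enumerate}
\item If $N\notin\Nn(k)$, then $\delta(\xx)=\sum_f\delta_f(\xx)$, and at
most one term of the sum is non-zero.
\item If $\zeta_N\notin k$, then either the same conclusion holds, or no
pencil contributes and $\delta(\xx)+\delta(-\xx)=1$.
\item For every field $k$ and every $N\in\Nn(k)$, the equality in 1 fails
for a character of order $N$ of a line arrangement defined over $k$.
\end{enumerate}
Since $\Nn(\QQ)$ is empty, all the superabundances disappear from
(\ref{eq:naie}) when the curve is split over $\QQ$. For every covering
group we then have
\begin{equation}\label{eq:closed}
 q(S)=\sum_f g(B_f),
\end{equation}
where $B_f$ is the abelian covering of $\PP^1$ induced by $S$ on the base
of the pencil $f$. Its genus is given by the Hurwitz formula.

Nothing is assumed about the degree of $C$, its components or the types
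of its singularities. Every curve is split over a finitely generated
field, and for such a field $\Nn(k)$ is finite. For the orders in
$\Nn(k)$ we do not determine which characters are exceptional, nor their
superabundances when $\zeta_N\in k$.

The proof imitates the classical argument by which the Weil pairing puts
$\zeta_N$ in the field of $N$-torsion of an elliptic curve. An automorphism of
$\CC$ over $k$ that moves $\zeta_N$ permutes the eigenspaces of $H^1(S)$
and respects the cup products on the exceptional curves. This produces
holomorphic $1$-forms with zero wedge product, hence a pencil. The
contribution of the pencils is described in \S\ref{s:pencils} and the
theorem is proved in \S\ref{s:irregularity}. In \S\ref{s:applications} we
obtain an effective form of E.~Hironaka's periodicity theorem
\cite{Hi}, show that an irreducible curve split over $\RR$ has a
square-free Alexander polynomial, extend (\ref{eq:closed}) to line
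arrangements with connected realization space, and prove optimality.

Formulas of the type (\ref{eq:naie}) go back to O.~Zariski \cite{Za}; for
abelian coverings see also A.~Libgober \cite{Li2} and, in any dimension,
N.~Budur \cite{Bu}. By the work of D.~Arapura \cite{Ar}, refined in
\cite{Di,ACM}, pencils account for the cohomology of all characters of a
given curve but finitely many. These results do not say which orders
the exceptions may have. Libgober \cite{Li3} decomposed the Albanese
variety of $S$ under hypotheses on the characteristic varieties.
Sufficient conditions for the existence of a pencil, in terms of the
types of singularities or of the Albanese dimension, are given in
\cite{CL,ACL}, and \cite{ACL} contains an example with no pencil.
Proposition~\ref{p:pure} below uses the classical argument of de
Franchis and Comessatti, for which see \cite{CC}. The class of
$i\omega\wedge\bar\omega$ was used by B.~Xie, C.~Yu and Z.~Zheng
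\cite{XYZ} to bound the orders of the monodromy eigenvalues of line
arrangements, that is, of the characters with equal coordinates.

\section{Pencils and sporadic characters}\label{s:pencils}

In this section we recall how the superabundances are related to
$1$-forms, compute the contribution of a pencil, and single out the
characters whose cohomology is not carried by one pencil.

Let $C=C_1+\cdots+C_t$ be a reduced plane curve and $F_i$ an equation of
$C_i$. The $C_i$ may be reducible. If the covering is branched along a
line at infinity, this line is counted among them. A {\it character} is
a vector $\xx\in(\QQ\cap[0,1))^t$ with $h(\xx)\in\ZZ$. Characters are added
modulo $1$. If $\xx$ has order $N$ and $\ell$ is a linear form, set
\[
 g_{\xx}=\ell^{-Nh(\xx)}\prod_iF_i^{Nx^i}.
\]
The map $\xx\mapsto g_{\xx}\otimes 1/N$ embeds the group of characters in
$\CC(\PP^2)^\ast\otimes\QQ/\ZZ$. By Kummer theory, a finite group $\Gamma$ of
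characters defines a connected abelian covering of the plane, and the
connected coverings considered in \cite{Na} are all obtained in this
way. We denote by $S$ a smooth projective model of the covering.

Let $\mu:X\to\PP^2$ be the minimal sequence of blow-ups for which the total
transform of $C$ has normal crossings. An exceptional curve of $\mu$ is
a {\it relevant divisor} if it meets the rest of the total transform in
at least three points.

\begin{notation}\label{n:Y}
For a character $\xx$ of order $N\geq2$, let $\overline Y$ be the
normalization of $X$ in $\CC(\PP^2)(z)$, where $z^N=g_{\xx}$. It has only
Hirzebruch--Jung singularities. Let $Y$ be its minimal resolution,
$\rho:Y\to\PP^2$ the projection, and $\tau$ the automorphism of $Y$ with
$\tau^\ast z=\zeta_Nz$. For a unit $a\in(\ZZ/N\ZZ)^\ast$ put
\[
 H_a=\ker(\tau^\ast-\zeta_N^a)\subset H^1(Y,\CC),\qquad
 V_a=H_a\cap H^0(Y,\Omega^1_Y).
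\]
Then $H_a=V_a\oplus\overline{V_{-a}}$. The automorphisms of $\CC$, acting
on the coefficients of $H^1(Y,\QQ)\otimes\CC$, permute the $H_a$
transitively. Their common dimension is denoted by $r(\xx)$.
\end{notation}

The eigensheaf of $\Oo_{\overline Y}$ corresponding to $z$ is $\Oo_X(-L)$,
where $L=\mu^\ast\Oo(h(\xx))-\lfloor\mu^\ast(\xx\cdot\cC)\rfloor$. By Serre
duality and local vanishing, $h^1(X,-L)=\delta(\xx)$, as in
\cite[\S3.3]{Na}. Hence
\begin{equation}\label{eq:delta}
 \delta(a\xx)=\dim V_{-a},\qquad r(\xx)=\delta(\xx)+\delta(-\xx).
\end{equation}

By a {\it pencil} we mean a pencil of plane curves without fixed part
and with irreducible general member. Equivalently, it is a subfield
$\CC(f)$, with $f$ non-constant, which is algebraically closed in
$\CC(\PP^2)$. We write $F_b$ for the member over $b\in\PP^1$. An element $\xi$
of $\CC(f)^\ast\otimes\QQ/\ZZ$ is a finitely supported family of rational numbers
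$\xi_b\in[0,1)$ with integral sum. Because $\CC(f)$ is algebraically closed
in $\CC(\PP^2)$, the map
\[
 f^\ast:\CC(f)^\ast\otimes\QQ/\ZZ\longrightarrow\CC(\PP^2)^\ast\otimes\QQ/\ZZ
\]
is injective. The equality $\xx=f^\ast\xi$ means that
$\xx\cdot\cC-\sum_b\xi_bF_b$ is an integral divisor.

\begin{definition}
If $\xx=f^\ast\xi\neq0$, set $\delta_f(\xx)=\sum_b\xi_b-1$. In all other cases
set $\delta_f(\xx)=0$. For a finite group $\Gamma$ of characters, $B_f$ is
the abelian covering of $\PP^1$ with group of characters
$\{\xi\mid f^\ast\xi\in\Gamma\}$.
\end{definition}

The eigensheaf attached to $\xi$ has degree $-\sum_b\xi_b$. So
$\delta_f(\xx)$ is the dimension of the corresponding eigenspace of
$H^1(B_f,\Oo)$, and
\begin{equation}\label{eq:genus}
 g(B_f)=\sum_{\xx\in\Gamma}\delta_f(\xx).
\end{equation}
If $\xx=f^\ast\xi$ and $B_\xi$ is the cyclic covering of $\PP^1$ defined by
$\xi$, then $\CC(Y)=\CC(\PP^2)\otimes_{\CC(f)}\CC(B_\xi)$. We obtain an
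equivariant rational map $Y\dashrightarrow B_\xi$ with irreducible general
fibre, which is a morphism if $g(B_\xi)>0$. In particular
$\delta(\xx)\geq\delta_f(\xx)$.

A {\it fibration} will be a morphism with connected fibres onto a smooth
curve. A fibration is determined by any non-zero $1$-form pulled back
from its base, since the general fibres are the leaves of this form.

\begin{lem}\label{l:fibration}
Let $\psi:Y\to B$ be a fibration. If a non-zero form $\omega\in V_a$ is
pulled back from $B$, then there are a pencil $f$ and an element $\xi$
with $\xx=f^\ast\xi$ such that $\psi$ is the map $Y\to B_\xi$.
\end{lem}

\begin{proof}
Since $\tau^\ast\omega=\zeta_N^a\omega$, the automorphism $\tau$ permutes the
fibres of $\psi$ and acts on $B$ with order $N$. The field $\CC(B)$ is
algebraically closed in $\CC(Y)$, hence $\CC(B)^\tau=\CC(B)\cap\CC(\PP^2)$ is
algebraically closed in $\CC(\PP^2)$. By L\"uroth's theorem it is a pencil
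$\CC(f)$. Write $\CC(B)=\CC(f)(w)$ with $\tau^\ast w=\zeta_Nw$. Then
$z/w\in\CC(\PP^2)$, and we take $\xi=w^N\otimes1/N$.
\end{proof}

\begin{definition}
Let $\xx$ be a character with $r(\xx)>0$. It is {\it fibred} if
$H_a\subset\psi^\ast H^1(B,\CC)$ for some unit $a$ and some fibration
$\psi:Y\to B$. Otherwise it is {\it sporadic}.
\end{definition}

The subspace $\psi^\ast H^1(B,\CC)$ is defined over $\QQ$. If it contains one
$H_a$, it therefore contains all of them. In particular, $\xx$ is
sporadic as soon as two forms of $\bigoplus_aV_a$ have non-zero wedge
product. Note also that $\xx$ and $-\xx$ are sporadic simultaneously.

\begin{lem}\label{l:value}
If $\xx$ is not sporadic, then $\delta(\xx)=\sum_f\delta_f(\xx)$ and at most
one term is non-zero. If $\xx$ is sporadic and $r(\xx)=1$, then
$\delta_f(\xx)=0$ for every $f$.
\end{lem}

\begin{proof}
If $\delta(\xx)=0$, all the $\delta_f(\xx)$ vanish. Suppose that $\xx$ is
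fibred by $\psi$, and let $f_0$ be the pencil given by
Lemma~\ref{l:fibration}. The whole of $V_{-1}$ is pulled back by $\psi$, so
$\delta(\xx)=\delta_{f_0}(\xx)$. If $\delta_f(\xx)>0$, a non-zero form of
$V_{-1}$ is pulled back both by $\psi$ and by the fibration attached to $f$.
Hence $f=f_0$.

Finally, if $r(\xx)=1$ and $\delta_f(\xx)>0$, the line $H_{-1}$ is pulled back
from $B_\xi$ and $\xx$ is fibred.
\end{proof}

We shall use the Castelnuovo--de Franchis theorem \cite[IV.5]{BHPV} in
the following form: a space of holomorphic $1$-forms of dimension at
least $2$, on which the wedge product vanishes, is pulled back by a
fibration.

\begin{pro}\label{p:pure}
Let $\xx$ be sporadic of order $N$. Then $r(\xx)\varphi(N)\geq4$, where
$\varphi$ is Euler's function, and for every unit $a$ exactly one of $V_a$ and
$V_{-a}$ is non-zero. In particular $N\geq3$.
\end{pro}

\begin{proof}
The space $\bigoplus_aH_a$ is a rational sub-Hodge structure of $H^1(Y,\CC)$,
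of even dimension $r(\xx)\varphi(N)$. If this dimension were $2$, the space
would be pulled back from an elliptic curve, and the Stein factorization
would show that $\xx$ is fibred.

At least one of $V_a$ and $V_{-a}$ is non-zero. Suppose that both are.
For $\omega\in V_a$ and $\omega'\in V_{-a}$, the holomorphic form
$\omega\wedge\omega'$ is $\tau$-invariant. It descends to $\PP^2$, hence
vanishes. So all the forms in $V_a+V_{-a}$ are proportional at a general
point. This space has dimension at least $2$, by the first assertion
when $N=2$. It is therefore pulled back by a fibration, and so is
$H_a=V_a\oplus\overline{V_{-a}}$. This is a contradiction.
\end{proof}

\section{The irregularity of abelian coverings}\label{s:irregularity}

In this section we state and prove Theorem~\ref{th:q}. We first show
that the cup products on the relevant divisors distinguish the
eigenspaces of a sporadic character. Then we let the automorphisms of
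$\CC$ act on the covering.

\subsection{The relevant pairings}

We keep Notation~\ref{n:Y}. Let $Z_0$ be the pull-back of a line by
$\rho$. For a relevant divisor $E$, let $Z_E$ be the sum of the
irreducible curves of $Y$ that dominate $E$. The {\it relevant pairings}
on $H^1(Y,\CC)$ are
\[
 (\alpha,\beta)_\nu=\int_Y\alpha\cup\beta\cup[Z_\nu],
\]
where $\nu$ is either $0$ or a relevant divisor. We also use the Hermitian
forms $Q_\nu(\alpha,\beta)=i(\alpha,\bar\beta)_\nu$, and we write $Q_\nu(\alpha)$
for $Q_\nu(\alpha,\alpha)$. We have $Q_\nu(\bar\alpha)=-Q_\nu(\alpha)$. The form
$Q_0$ is positive definite on holomorphic forms, because $[Z_0]$ is
represented by the pull-back of the Fubini--Study form.

\begin{lem}\label{l:wedge}
Let $\omega\in V_a$ and $\omega'\in V_b$. If $Q_\nu(\omega)=Q_\nu(\omega')$ for
every $\nu$, then $\omega\wedge\omega'=0$.
\end{lem}

\begin{proof}
The real classes $\theta=[i\omega\wedge\bar\omega]$ and
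$\theta'=[i\omega'\wedge\bar\omega']$ are $\tau$-invariant. We show that
$\Delta=\theta-\theta'$ is zero.

Let $G$ be an irreducible curve contracted by $\rho$. If $G$ dominates a
relevant divisor $E$, then $\Delta\cdot G=0$, since $\Delta\cdot Z_E=0$ and the
powers of $\tau$ permute the components of $Z_E$ transitively. Otherwise
$G$ belongs to a Hirzebruch--Jung string, or it covers a rational curve
with at most two branch points. In both cases $G$ is rational, so
holomorphic $1$-forms vanish on it, and again $\Delta\cdot G=0$.

Let $\Sigma$ be the singular locus of $C$ and
$Y^\circ=Y\smallsetminus\rho^{-1}(\Sigma)$. The quotient of $Y^\circ$ by $\tau$ is
$\PP^2\smallsetminus\Sigma$, so $H^2(Y^\circ,\RR)^\tau$ is spanned by $[Z_0]$. The
kernel of $H^2(Y,\RR)\to H^2(Y^\circ,\RR)$ is spanned by the contracted
curves. Thus $\Delta$ is a combination of $Z_0$ and of these curves. The
coefficient of $Z_0$ vanishes because $\Delta\cdot Z_0=0$. The intersection
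form on the contracted curves is negative definite, hence $\Delta=0$.

It follows that
\[
 \int_Y\omega\wedge\omega'\wedge\overline{\omega\wedge\omega'}
 =\theta\cdot\theta'=\theta^2=0 . \qedhere
\]
\end{proof}

The automorphism in the next statement is not required to respect the
Hodge decomposition or the real structure.

\begin{pro}\label{p:rigid}
Let $\xx$ be sporadic of order $N$ and let $c$ be a unit modulo $N$. Suppose
that there are a linear automorphism $\gamma$ of $H^1(Y,\CC)$ and a scalar
$\lambda\neq0$ such that
\begin{equation}\label{eq:gamma}
 \gamma(H_a)=H_{ca}\qquad\text{and}\qquad
 (\gamma\alpha,\gamma\beta)_\nu=\lambda(\alpha,\beta)_\nu
\end{equation}
for all $a$, $\nu$, $\alpha$ and $\beta$. Then $c=\pm1$. If $r(\xx)\geq2$, then
$c=1$.
\end{pro}

\begin{proof}
By Proposition~\ref{p:pure}, each $H_a$ equals $V_a$ or $\overline{V_{-a}}$.
So $Q_0$ is definite on $H_a$, and we regard $H_a$ as a Hilbert space for
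the form $\pm Q_0$. For a relevant divisor $E$, define an endomorphism
$A_E$ of each $H_a$ by
\[
 (\alpha,\beta)_E=(A_E\alpha,\beta)_0\qquad\text{for }\alpha\in H_a,\ \beta\in H_{-a}.
\]
It is self-adjoint because $Q_E$ is Hermitian. By (\ref{eq:gamma}),
\[
 (A_E\gamma\alpha,\gamma\beta)_0=\lambda(\alpha,\beta)_E
 =(\gamma A_E\alpha,\gamma\beta)_0,
\]
so $A_E\gamma=\gamma A_E$.

Fix $a$ with $H_a=V_a$ and consider $\gamma:H_a\to H_{ca}$. Taking adjoints,
we see that $\gamma^\ast\gamma$ commutes with all the $A_E$. So does its
positive square root. Therefore
\[
 u=\gamma(\gamma^\ast\gamma)^{-1/2}:H_a\longrightarrow H_{ca}
\]
is unitary and satisfies $A_Eu=uA_E$. For $\omega\in V_a$ set
\[
 \omega'=\begin{cases}
 u\omega\in V_{ca}&\text{if }H_{ca}=V_{ca},\\
 \overline{u\omega}\in V_{-ca}&\text{if }H_{ca}=\overline{V_{-ca}}.
 \end{cases}
\]
In the first case $Q_\nu(u\omega)=Q_\nu(\omega)$ for all $\nu$, and in the second
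$Q_\nu(u\omega)=-Q_\nu(\omega)$. In both cases $Q_\nu(\omega')=Q_\nu(\omega)$, and
Lemma~\ref{l:wedge} gives
\begin{equation}\label{eq:zero}
 \omega\wedge\omega'=0\qquad\text{for every }\omega\in V_a.
\end{equation}

Assume that the conclusion fails. We claim that $\omega$ and $\omega'$ are
then linearly independent for almost every $\omega\in V_a$. If $c\neq\pm1$,
they lie in different eigenspaces. If $c=-1$ and $r(\xx)\geq2$, the map
$\omega\mapsto\omega'$ is an antilinear bijection of $V_a$, and linear
dependence is a real algebraic condition on $\omega$. It does not hold
everywhere. Indeed, let $\omega_1,\omega_2$ be independent with
$\omega_j'=\lambda_j\omega_j$. The condition for $\omega_1+s\omega_2$ reads
$s\lambda_1=\bar s\lambda_2$, and this cannot hold both for $s=1$ and for $s=i$.
The claim follows.

The space $H^1(Y,\CC)$ has only countably many subspaces $W$ defined over
$\QQ$. We can thus choose $\omega$, independent of $\omega'$, such that every such
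$W$ containing $\omega$ contains $V_a$. By (\ref{eq:zero}) and the
Castelnuovo--de Franchis theorem, $\omega$ lies in $W=\psi^\ast H^1(B,\CC)$ for
some fibration $\psi$. Then $H_a=V_a\subset W$ and $\xx$ is fibred, a
contradiction.
\end{proof}

\subsection{Fields of definition}

\begin{definition}
The curve $C$ with its partition $\cC$ is {\it split} over a subfield $k$ of
$\CC$ if each $C_i$ has an equation with coefficients in $k$ and each
relevant divisor is stable under $\Aut(\CC/k)$.
\end{definition}

The second condition makes sense because the resolution $\mu$ is
canonical. For a curve with ordinary multiple points and cusps, it says
that the singular points other than the nodes are rational over $k$.
Nothing is required of their tangents.

\begin{lem}\label{l:galois}
Suppose that $\cC$ is split over $k$ and let $\xx$ have order $N$. If
$\sigma\in\Aut(\CC/k)$ and $\sigma(\zeta_N^c)=\zeta_N$, then there exist $\gamma$ and
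$\lambda$ satisfying {\rm(\ref{eq:gamma})}.
\end{lem}

\begin{proof}
Choose the $F_i$ and $\ell$ with coefficients in $k$. Acting on
coefficients, $\sigma$ defines an automorphism of $\CC(\PP^2)$ that fixes
$g_{\xx}$. We extend it to $\CC(Y)$ by $z\mapsto z$. All the steps in the
construction of $Y$ are canonical, so we get an automorphism $\phi$ of the
scheme $Y$, semilinear over $\sigma$. It preserves each $Z_E$, and it preserves
$Z_0$ if the line is chosen over $k$. On $\CC(Y)$ we have
\begin{equation}\label{eq:commute}
 \phi^\ast(\tau^\ast)^c=\tau^\ast\phi^\ast,
\end{equation}
since the two sides agree on $\CC(\PP^2)$ and send $z$ to $\zeta_Nz$.

Fix a prime $l$. Then $\phi^\ast$ is a $\QQ_l$-linear ring automorphism of the
\'etale cohomology $H^\ast(Y,\QQ_l)$, and (\ref{eq:commute}) holds there too.
The class of a divisor in $H^2(Y,\QQ_l(1))$ is functorial for isomorphisms
of schemes. After a trivialization of $\QQ_l(1)$, the map $\phi^\ast$ therefore
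multiplies all the classes $[Z_\nu]$ by the same non-zero scalar. It also
acts by a non-zero scalar on the line $H^4(Y,\QQ_l)$. Hence it multiplies
all the relevant pairings by the same non-zero scalar.

By the comparison theorem \cite[III.3]{Mi}, the ring $H^\ast(Y,\QQ_l)$ is
$H^\ast(Y(\CC),\QQ)\otimes\QQ_l$, compatibly with $\tau$ and with the classes of
divisors. Extend the scalars by an embedding $\QQ_l\subset\CC$, and let $\gamma$
be the automorphism of $H^1(Y,\CC)$ induced by $\phi^\ast$. For $\alpha\in H_a$,
relation (\ref{eq:commute}) gives
$\tau^\ast\gamma\alpha=\zeta_N^{ca}\gamma\alpha$.
\end{proof}

\subsection{The irregularity}

Recall that $\Nn(k)$ is defined in (\ref{eq:N}).

\begin{thm}\label{th:q}
Let $C$ be a reduced plane curve with a partition $\cC$ split over
$k\subset\CC$. Let $S$ be the abelian covering defined by a finite group
$\Gamma$ of characters, of exponent $n$, and let $\Gamma(k)$ be the set of
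elements of $\Gamma$ whose order belongs to $\Nn(k)$.
\begin{enumerate}
\item The order of a sporadic character belongs to $\Nn(k)$. For any
character of another order, $\delta(\xx)=\sum_f\delta_f(\xx)$, with at most one
non-zero term. Consequently
\begin{multline}\label{eq:q}
 q(S)=\sum_f\sum_{\xx\in\Gamma\smallsetminus\Gamma(k)}\delta_f(\xx)\\
 +\sum_{\xx\in\Gamma(k)}
 h^1\big(\PP^2,\Oo_{\PP^2}(-3+h(\xx))\otimes\Jj(\xx\cdot\cC)\big).
\end{multline}
\item If $\xx$ is sporadic of order $N$ and $\zeta_N\notin k$, then
$\delta(\xx)+\delta(-\xx)=1$ and all the $\delta_f(\xx)$ vanish. If $k$ contains
no $n$-th root of unity outside $\{\pm1\}$, for instance if $k\subset\RR$, then
\[
 q(S)=\sum_fg(B_f)+\frac12\card\{\xx\in\Gamma\mid\xx\text{ is sporadic}\}.
\]
\item If no divisor of $n$ belongs to $\Nn(k)$, for instance if $k=\QQ$, then
\[
 q(S)=\sum_fg(B_f),
\]
and the Albanese variety of $S$ is isogenous to the product of the
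Jacobians of the curves $B_f$.
\end{enumerate}
The sums run over all pencils and have finitely many non-zero terms.
\end{thm}

\begin{proof}
Let $\xx$ be sporadic of order $N$. Then $N\geq3$ by
Proposition~\ref{p:pure}. By Lemma~\ref{l:galois} and
Proposition~\ref{p:rigid}, every $\sigma\in\Aut(\CC/k)$ sends $\zeta_N$ to
$\zeta_N^{\pm1}$. The fixed field of $\Aut(\CC/k)$ is $k$, so $\cos(2\pi/N)\in k$.

Suppose that $\zeta_N\notin k$. Then some $\sigma$ sends $\zeta_N$ to $\zeta_N^{-1}$,
and Proposition~\ref{p:rigid} gives $r(\xx)=1$. By
Proposition~\ref{p:pure} we have $\varphi(N)\geq4$, that is,
$\cos(2\pi/N)\notin\QQ$. So $N\in\Nn(k)$ in all cases. The rest of 1 follows
from Lemma~\ref{l:value} and (\ref{eq:naie}).

The first assertion of 2 follows from $r(\xx)=1$, (\ref{eq:delta}) and
Lemma~\ref{l:value}. Under the hypothesis of the second, this applies to
every sporadic element of $\Gamma$. Each pair $\{\xx,-\xx\}$ of sporadic
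characters thus contributes $1$ to (\ref{eq:naie}) and $0$ to
(\ref{eq:genus}). The other characters contribute $\sum_fg(B_f)$, by
Lemma~\ref{l:value} and (\ref{eq:genus}).

In the situation of 3, the group $\Gamma$ contains no sporadic character.
By Lemma~\ref{l:value}, the pull-back map
$\bigoplus_fH^0(B_f,\Omega^1)\to H^0(S,\Omega^1)$ is an isomorphism on each
eigenspace of the covering group. Both assertions follow.
\end{proof}

\section{Applications and examples}\label{s:applications}

\subsection{Asymptotic behaviour of the irregularity}

Take for $\cC$ the partition into irreducible components, and let $\Sigma_n$
be the covering defined by all the characters killed by $n$. Hironaka
\cite{Hi} proved that $q(\Sigma_n)$ is a quasi-polynomial in $n$. In
\cite{Na} its period is governed by the denominators of the vertices of
the distinguished faces. The next result applies as soon as the prime
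factors of $n$ exceed a bound that is linear in the degrees of the curve
and of the field.

\begin{cor}\label{c:poly}
Let $C$ have degree $d$ and be split over a number field $k$. For a pencil
$f$, let $m_f$ be the number of members supported in $C$. If $n>1$ has no
prime factor less than or equal to $\max(d+1,\,2[k:\QQ]+1)$, then
\[
 q(\Sigma_n)=\sum_{m_f\geq3}
 \Big(1+\frac12\,n^{m_f-2}\big((m_f-2)n-m_f\big)\Big).
\]
\end{cor}

\begin{proof}
If an odd prime $p$ divides an element of $\Nn(k)$, then $\cos(2\pi/p)\in k$ and
$p\leq2[k:\QQ]+1$. So part 3 of Theorem~\ref{th:q} applies.

Now let $p$ be the least prime factor of $n$, and let $f$ be a pencil of
degree $e$ with $g(B_f)>0$. Then $B_f\to\PP^1$ has at least three branch
points. If $b$ is one of them, a component of $F_b$ not contained in $C$ has
multiplicity divisible by the ramification index over $b$, which is at
least $p$. So the members over three branch points meet a general line in
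at most $d+3e/p$ points. By the Hurwitz formula for the restriction of $f$
to this line, they meet it in at least $e+2$ points. Hence
$e(p-3)/p\leq d-2$.

If a member over a branch point were not supported in $C$, we would have
$e\geq p$, and therefore $p\leq d+1$. Thus $B_f$ is branched only at the $m_f$
points whose members are supported in $C$. Conversely, every $\xi$ killed
by $n$ and supported at these points pulls back to a character of $\Sigma_n$.
So $g(B_f)>0$ exactly when $m_f\geq3$. In that case $B_f$ has degree
$n^{m_f-1}$ and ramification index $n$ over each of the $m_f$ points, which
gives its genus.
\end{proof}

For a line arrangement the pencils in this sum correspond to multinets
on subarrangements \cite{FY}, so the right-hand side depends only on the
intersection lattice.

\subsection{Cyclic coverings}

Let $C$ be irreducible. By \cite{Li1}, the roots of its Alexander
polynomial are roots of unity of orders $N>1$ dividing $\deg C$, and the
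multiplicity of $\zeta_N$ is $r(\xx)$ for $\xx=1/N$.

\begin{cor}
Let $C=\{F=0\}$ be an irreducible curve split over $k$, and let $\zeta_N$ be a
root of its Alexander polynomial.
\begin{enumerate}
\item If $\zeta_N\notin k$, the root is simple. In particular the Alexander
polynomial is square-free when $k\subset\RR$.
\item If $N\notin\Nn(k)$, then $N=ab$ with $a,b\geq2$ coprime, and
$F^eR^N=P^a+Q^b$, where $e$ is prime to $N$ and $P,Q,R$ are forms with $P$ and
$Q$ coprime.
\end{enumerate}
\end{cor}

\begin{proof}
If $\xx=1/N$ is sporadic, then $N\in\Nn(k)$ and 1 is part of
Theorem~\ref{th:q}. Otherwise $\xx$ is fibred, say $\xx=f^\ast\xi$, and $r(\xx)+2$ is
the number of non-zero coefficients of $\xi$. The curve $C$ lies in only one
member of $f$. Every other member with non-zero coefficient is a multiple
curve, divisible by the order of that coefficient. A pencil has at most
two multiple members \cite[Proposition~2.8]{CL}. So $\xi$ has exactly three
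non-zero coefficients and $r(\xx)=1$.

Let $a$ and $b$ be the orders of the coefficients of the two multiple
members, and write these members as $P^a$ and $Q^b$. The integers $a$ and $b$ are
coprime, since otherwise $f=P^a/Q^b$ would be a proper power. Thus $\xi$ and
its third coefficient have order $ab$, and $ab=N$ because $f^\ast$ is injective.
The equality $\xx=f^\ast\xi$ now shows that the third member is $F^eR^N$ with $e$
prime to $N$.
\end{proof}

\begin{exa}
Let $C$ be an irreducible curve with nodes and cusps, of degree divisible
by $6$. Zariski's superabundance $\delta(5/6)$ is at most $1$ unless the field
generated by the coefficients of $C$ and the coordinates of its cusps
contains $\sqrt{-3}$. For a sextic with eight cusps, $\delta(5/6)\geq8-6=2$. So
this field always contains $\sqrt{-3}$, and the eight cusps of a real sextic
cannot all be real.
\end{exa}

\subsection{Line arrangements}

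Formula (\ref{eq:closed}) holds for every arrangement of lines defined over
$\QQ$. The field of definition may be replaced by a property of the
intersection lattice. Let $\Rr(\Aa)$ be the space of ordered arrangements
with the same incidences as the ordered arrangement $\Aa$.

\begin{cor}
If $\Aa$ has a sporadic character $\xx$ of order $N$, then $\Rr(\Aa)$ has at least
$\varphi(N)/2$ connected components, and at least $\varphi(N)$ if $r(\xx)\geq2$. If
$\Rr(\Aa)$ is connected, then {\rm(\ref{eq:closed})} holds for every abelian
covering branched along $\Aa$.
\end{cor}

\begin{proof}
The variety $\Rr(\Aa)$ is defined over $\QQ$, so $\Aut(\CC)$ permutes its connected
components. Let $\sigma$ stabilize the component of $\Aa$, with
$\sigma(\zeta_N^c)=\zeta_N$. Let $Y'$ be the surface attached to the conjugate
arrangement $\Aa^\sigma$ and to the same vector $\xx$. The proof of
Lemma~\ref{l:galois} gives an isomorphism $H^1(Y,\CC)\to H^1(Y',\CC)$ that
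sends $H_a$ to $H'_{ca}$ and multiplies the relevant pairings by a common
scalar.

Join $\Aa^\sigma$ to $\Aa$ by a piecewise smooth path in $\Rr(\Aa)$, carrying a
transverse line along. The blown-up planes with their normal crossing
divisors form a topologically trivial family over the path, and so do
the normal coverings $\overline Y$. We have $H^1(\overline Y,\CC)=H^1(Y,\CC)$, and the
relevant pairings are the cup products evaluated on the images of the
$Z_\nu$ in $\overline Y$. We obtain an isomorphism $H^1(Y',\CC)\to H^1(Y,\CC)$ that
commutes with $\tau$ and preserves these pairings.

The composition of the two isomorphisms satisfies (\ref{eq:gamma}). By
Proposition~\ref{p:rigid}, the stabilizer of the component maps into
$\{\pm1\}\subset(\ZZ/N\ZZ)^\ast$, and it maps to $1$ if $r(\xx)\geq2$. This bounds its
index from below as stated. Since $r(\xx)\varphi(N)\geq4$, the bound is always
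at least $2$. So there is no sporadic character if $\Rr(\Aa)$ is connected,
and we conclude by Lemma~\ref{l:value} and (\ref{eq:genus}).
\end{proof}

\subsection{The Fermat arrangement}

It remains to show that the set $\Nn(k)$ cannot be reduced. In the two
examples below $N\geq3$, and $D$ is the smooth projective model of
$w^N=y(1-y)$, with the automorphism $w\mapsto\zeta_Nw$. It has three branch
points over $\PP^1$. Hence, for each pair $\pm a$ of units, exactly one of
$\zeta_N^{a}$ and $\zeta_N^{-a}$ is an eigenvalue on $H^0(D,\Omega^1)$, and it is simple.

The Fermat arrangement consists of the $3N$ lines
$(u^N-1)(v^N-1)(u^N-v^N)=0$ and is defined over $\QQ(\zeta_N)$. For its
characteristic varieties compare \cite{CS}.

\begin{pro}\label{p:fermat}
The character $\xx$ defined by
\[
 z^N=\frac{(u^N-1)(1-v^N)}{(u^N-v^N)^2}
\]
is sporadic of order $N$, and $r(\xx)\geq2$. If $N\in\{3,4,6\}$, infinitely many
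pencils satisfy $\delta_f(\xx)+\delta_f(-\xx)>0$.
\end{pro}

\begin{proof}
Put $y_1=(1-v^N)/(u^N-v^N)$ and $y_2=u^Ny_1$. Then $1-y_2=v^N(1-y_1)$, so $y_1$ and
$y_2$ are algebraically independent, and
\[
 y_1(1-y_1)=z^N,\qquad y_2(1-y_2)=(uvz)^N.
\]
We get a dominant equivariant map $(\psi_1,\psi_2):Y\to D\times D$. If $\eta\neq0$ is
a holomorphic form on $D$ with eigenvalue $\zeta_N^a$, $a$ a unit, then
$\psi_1^\ast\eta$ and $\psi_2^\ast\eta$ lie in $V_a$ and have non-zero wedge product.
This proves the first assertion.

If $\varphi(N)=2$, the forms $\eta$ and $\bar\eta$ span a rational subspace of
$H^1(D,\CC)$, so $\eta$ is pulled back from an elliptic curve. By the group law,
the same holds for $\psi_1^\ast\eta+m\psi_2^\ast\eta$, for every integer $m$. These
forms define distinct fibrations, hence distinct pencils by
Lemma~\ref{l:fibration}.
\end{proof}

Thus the hypothesis $\zeta_N\notin k$ in part 2 of Theorem~\ref{th:q} is
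necessary for every $N\geq3$. For $N=3$ this is the arrangement for which
Naie found a corrective term when $3$ divides $n$ \cite[\S4.4]{Na}.

\subsection{The regular polygon}

Consider the $N$ sides of a regular $N$-gon together with its $N$ axes of
symmetry. O.~Papini and M.~Salvetti \cite{PS} found isolated points in
the characteristic variety of this arrangement by a monodromy
computation. We need a sporadic character and construct one directly.

In homogeneous coordinates $(p:s:w)$, put
$\ell_\varepsilon=\varepsilon^{-1}p+\varepsilon w$ for $\varepsilon^N=1$. The sides are the lines
$\ell_\varepsilon=s$ and the axes are the lines $p=\varepsilon w$. We have
\[
 \ell_{\varepsilon\zeta_N}+\ell_{\varepsilon/\zeta_N}=2\cos(2\pi/N)\,\ell_\varepsilon,
\]
and for $\varepsilon\neq\varepsilon'$ the line $\ell_\varepsilon=\ell_{\varepsilon'}$ is the axis
$p=\varepsilon\varepsilon'w$. So in the coordinates $(\ell_1:\ell_{\zeta_N}:s)$ all $2N$ lines are
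defined over $\QQ(\cos(2\pi/N))$.

\begin{pro}\label{p:polygon}
Let $\varphi(N)\geq4$. The character $\xx$ with coordinates $1/N$ on the sides and
$1-2/N$ on the axes is sporadic. It satisfies $\delta(\xx)+\delta(-\xx)=1$, and
$\delta_f(\pm\xx)=0$ for every pencil $f$.
\end{pro}

\begin{proof}
Set $w=1$ and pass to the double covering $s=u+v$, $p=uv$. The sides become
$(u-\varepsilon)(v-\varepsilon)=0$, and $Y$ is given by
\[
 z^N=\frac{(u^N-1)(v^N-1)}{(u^Nv^N-1)^2}.
\]
Put $y_1=(u^N-1)/(u^Nv^N-1)$ and $y_2=(v^N-1)/(u^Nv^N-1)$. Then $1-y_1=u^Ny_2$
and $1-y_2=v^Ny_1$. So $y_1$ and $y_2$ are algebraically independent, and
\[
 y_1(1-y_1)=(uz)^N,\qquad y_2(1-y_2)=(vz)^N.
\]
These equations define a dominant equivariant map $(\psi_1,\psi_2)$ from a double
covering of $Y$ to $D\times D$, and the covering involution exchanges $\psi_1$ and
$\psi_2$. For a holomorphic form $\eta$ on $D$, the form
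$\tilde\eta=\psi_1^\ast\eta+\psi_2^\ast\eta$ therefore descends to a holomorphic form
on $Y$.

Since $\varphi(N)\geq4$, there are independent eigenforms $\eta_1,\eta_2$ on $D$ whose
eigenvalues are primitive $N$-th roots of unity. The function $\eta_1/\eta_2$ is
not constant, so
\[
 \tilde\eta_1\wedge\tilde\eta_2
 =\psi_1^\ast\eta_1\wedge\psi_2^\ast\eta_2-\psi_1^\ast\eta_2\wedge\psi_2^\ast\eta_1\neq0 .
\]
Hence $\xx$ is sporadic. The arrangement is real, and the remaining
assertions follow from part 2 of Theorem~\ref{th:q}.
\end{proof}

\begin{cor}\label{c:optimal}
Let $k\subset\CC$ be a field and $N\geq2$. The equality
$\delta(\xx)=\sum_f\delta_f(\xx)$ holds for all characters of order $N$ of all
curves split over $k$ if and only if $N\notin\Nn(k)$. For $N\in\Nn(k)$ it already
fails for a line arrangement.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{th:q}. Let $N\in\Nn(k)$. If $\varphi(N)\geq4$, the
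regular polygon is defined over $k$, and by Proposition~\ref{p:polygon} the
two sides of the equality are $1$ and $0$ for one of $\pm\xx$. Otherwise
$N\in\{3,4,6\}$ and $\zeta_N\in k$. The Fermat arrangement is then defined over
$k$, and by Proposition~\ref{p:fermat} the right-hand side is infinite for
one of $\pm\xx$.
\end{proof}

\end{document}
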